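# Six-term exact sequences for graded locally convex algebras without frames or tameness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabriel and Grensing proved a Pimsner–Voiculescu sequence for smooth generalized crossed products that have frames of bounded size and polynomial growth. We prove such a sequence for graded locally convex algebras that need not have frames, a unit or an involution, and we identify its first map. The theorem covers exponentially growing frames, crossed products with arbitrary monotone weights, and all semi-saturated graded algebras of countable dimension. It settles the two cases that Gutiérrez and Valqui left open for generalized Weyl algebras. We also show that some hypothesis on the topology is unavoidable: the sequence fails for a commutative nuclear Fréchet generalized crossed product with base $\mathbb C$.

## 1. Introduction

### 1.1 Conventions

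An *algebra* is a complete locally convex $\mathbb C$-algebra with jointly continuous multiplication $\mu$. Linear maps and seminorms are understood to be continuous, and $\otimes$ is the completed projective tensor product. Algebras of countable dimension carry the finest locally convex topology. We write $Y^+=Y\oplus\mathbb C$ for $Y$ with a new unit.

We write $s$ for the rapidly decreasing sequences and $\mathcal K=s\otimes s$ for the smooth compact operators. The smooth Toeplitz algebra $\mathcal T$ is generated by the shift $S$. We put
$$e_{ij}=S^iS^{*j}-S^{i+1}S^{*(j+1)},\qquad e=e_{00}.$$

A *theory* is a diffotopy-invariant, $\mathcal K$-stable functor $H$ from algebras to an abelian category that is half-exact on linearly split extensions. Put $H_n(Y)=H(\mathscr S^nY)$, where $\mathscr S$ is the smooth suspension. Every linearly split extension gives a six-term exact sequence in $H_*$ ([C3], [GG, §10]). An *equivalence* is a homomorphism that induces an isomorphism on $H_*$.

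Examples are $kk^{\rm alg}$ and bivariant periodic cyclic homology $HP$, each in either variable ([C3], [CV]). For contravariant theories all arrows are reversed.

A *smoothly graded algebra* is an algebra $B$ with a circle action whose orbit maps define a continuous map $B\to C^\infty(S^1,B)$. Every $b\in B$ is the sum of its homogeneous components $b_n\in B_n$, and
$$b\mapsto\sum_n(1+|n|)^r\,p(b_n)\tag{1}$$
is a continuous seminorm for every $r$ and every seminorm $p$. We put $A=B_0$. The smooth generalized crossed products of [GG] are the smoothly graded $*$-algebras generated by $B_0$ and $B_1$.

### 1.2 Previous results

For $C^*$-algebras, Exel [E] proved a six-term sequence for all semi-saturated circle actions; see also Pimsner [P]. For locally convex and discrete algebras, the best results I know are the following.

* **Gabriel–Grensing [GG].** The sequence holds for every theory if $B$ is a unital smooth generalized crossed product that is *tame*. This means that there are frames $1=\sum_i\xi_{m,i}\xi_{m,i}^*$, with $\xi_{m,i}\in B_m$ for $m\ge0$, of bounded size and with polynomially growing seminorms.
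* **Crossed products by $\mathbb Z$.** The case of polynomial weights is treated by Cuntz [C3] and, for $K$-theory, by Phillips–Schweitzer [PS]. Nest [N] allows a particular family of faster weights, for periodic cyclic cohomology.
* **Gutiérrez–Valqui [GV].** They obtain an exact triangle $B_1B_{-1}\to B_0\to B$ for certain generalized Weyl algebras over $\mathbb C[h]$, which have no frames. They leave open the root-of-unity case and the commutative case.
* **Lescure [L].** He proves a long exact sequence for discrete Cuntz–Pimsner rings. He assumes the Carlsen–Ortega condition (FS), and that the coefficient ring and the ideal have local units. This excludes the ideals occurring in [GV].

### 1.3 New results

We use two conditions on a smoothly graded algebra $B$.

**(M) Monotonicity.** There are linear maps
$$\theta^k_{m,n}:B_{m+k}\otimes B_{-n-k}\to B_m\otimes B_{-n}\qquad(k,m,n\ge1)$$
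with $\mu\theta^k_{m,n}=\mu$. They are equicontinuous: for every seminorm $p$ there is a seminorm $q$ with $(p\otimes p)\circ\theta^k_{m,n}\le q\otimes q$ for all $k,m,n$.

**(F) Factorization.** There are linear maps $u:B_{>0}\to s\otimes A^+$ and $v:B_{<0}\to s\otimes A^+$ with
$$(cb)_0=\sum_iv_i(c)u_i(b)\qquad(b\in B_{>0},\ c\in B_{<0}).$$

None of these maps is required to be a module map. Condition (M) is a uniform version of the inclusions $B_{m+1}B_{-n-1}\subseteq B_mB_{-n}$.

Let $J=B_1\otimes B_{-1}$, with product $(x\otimes y)(x'\otimes y')=xyx'\otimes y'$. Then $\mu:J\to A$ is a homomorphism with square-zero kernel.

**Theorem A.** *Let $B$ be a smoothly graded algebra satisfying* (M), *and let $H$ be a theory. Assume either that* (F) *holds or that $H$ is $HP$ in one of its variables. Then there is a six-term exact sequence*
$$\cdots\to H_n(J)\xrightarrow{\ \mu_*-\tau\ }H_n(A)\longrightarrow H_n(B)\longrightarrow H_{n-1}(J)\to\cdots\qquad(n\in\mathbb Z/2).$$
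*The second map is induced by the inclusion, and $\tau$ is defined in §4. Under* (F), *the sequence comes from an exact triangle $\mathscr SB\to J\to A\to B$ in $kk^{\rm alg}$. Moreover:*

(a) *If $\mu:J\to\overline{B_1B_{-1}}$ has a linear section, it is an equivalence.*

(b) *Suppose that $yx=\sum_{i=1}^Nv_i(y)u_i(x)$ for $x\in B_1$, $y\in B_{-1}$, where the $v_i:B_{-1}\to A$ are linear and the $u_i:B_1\to A$ are right $A$-linear. Then $\tau$ is induced by the homomorphism $J\to M_N(A)$, $x\otimes y\mapsto(u_i(x)v_j(y))_{ij}$.*

(c) *Condition* (F) *is automatic if $B$ has countable dimension, or is isomorphic as a locally convex space to a complemented subspace of $s$.*

The first corollary says that frames may have any size and growth, provided the Fourier coefficients decay accordingly.

**Corollary B.** *Let $B$ be unital and smoothly graded. Suppose that $1=\sum_{i=1}^{N_m}\xi_{m,i}\eta_{m,i}$ for each $m\ge1$, with $\xi_{m,i}\in B_m$ and $\eta_{m,i}\in B_{-m}$. Put*
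$$w_p(n)=1+\sum_{m=1}^n\sum_i\bigl(1+p(\xi_{m,i})\bigr)\bigl(1+p(\eta_{m,i})\bigr).$$
*Assume that for all seminorms $p,q$ there is a seminorm $q'$ with*
$$w_p(|n|)\,q(b)\le q'(b)\qquad(n\in\mathbb Z,\ b\in B_n).\tag{2}$$
*Then every theory has a six-term exact sequence*
$$\cdots\to H_n(A)\xrightarrow{1-\beta_*}H_n(A)\to H_n(B)\to H_{n-1}(A)\to\cdots,\tag{3}$$
*where $\beta(a)=(\eta_{1,i}\,a\,\xi_{1,j})_{ij}\in M_{N_1}(A)$.*

For tame algebras $w_p$ is polynomially bounded, so (2) follows from (1). This recovers the main theorem of [GG].

Corollary B also applies to every $m$-algebra with $1\in B_1B_{-1}$ on which the seminorms $\sum_n\rho^{|n|}p(b_n)$ are continuous for all $\rho>1$. Indeed, taking $m$-fold products of a degree-one frame makes $w_p$ at most exponential.

**Corollary C.** *Let $\alpha$ be an automorphism of a unital algebra $A$. Let $\Omega$ be an upward directed set of nondecreasing functions $\mathbb N\to[1,\infty)$. Assume that for each $\omega\in\Omega$ some $\omega'\in\Omega$ satisfies $(1+n)\omega(n)=O(\omega'(n))$. Let $B$ be the completion of the algebraic crossed product $A\rtimes_\alpha\mathbb Z$ for the seminorms*
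$$\Bigl\|\sum_n a_nU^n\Bigr\|_{\omega,p}=\sum_n\omega(|n|)\,p(a_n).$$
*If the multiplication is jointly continuous, then* (3) *holds for every theory, with $\beta=\alpha^{-1}$.*

This extends Nest's sequence to all theories and to all such weights.

**Corollary D.** *Let $B$ be a $\mathbb Z$-graded algebra of countable dimension.*

(a) *If $B_{m+1}B_{-n-1}\subseteq B_mB_{-n}$ for all $m,n\ge1$, there is an exact triangle $\mathscr SB\to B_1B_{-1}\to B_0\to B$ in $kk^{\rm alg}$. This applies whenever $B_m=B_1^m$ for all $m\ge1$.*

(b) *If $B$ is unital and generated by homogeneous elements of degree at most $d$, where $d\ge1$, then* (a) *applies to $M_d(B)$ with the grading $M_d(B)_n=(B_{n+i-j})_{0\le i,j<d}$. This covers every finitely generated unital $\mathbb Z$-graded algebra.*

(c) *Let $\sigma$ be any automorphism of $\mathbb C[h]$, and let $f\in\mathbb C[h]$ be nonconstant with $r$ distinct roots. Then the generalized Weyl algebra $\mathbb C[h](\sigma,f)$ is $kk^{\rm alg}$-equivalent to $\mathbb C^r$.*

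Part (c) includes both open cases of [GV].

**Theorem E.** *There is a smooth generalized crossed product $B$ with the following properties. It is a commutative nuclear Fréchet $m$-algebra, $B_n=\mathbb Cz^n$ for a unitary $z$, and* (F) *holds. But $HP^0(B)$ is infinite-dimensional, so the six-term sequence fails for $B$.*

Thus (M) cannot be omitted from Theorem A, even when there are one-element frames in all degrees. I do not claim that (M) is necessary for each individual algebra, and I do not know whether (F) can be omitted for all theories.

The proof of Theorem A follows the Toeplitz strategy of [P], [C1], [GG], but uses a different Toeplitz algebra. It is the tensor product over $\mathbb C$ of the nonnegative and nonpositive parts of $B^+$, with a normal-ordering product. It exists for every $B$, and its topology is adapted to the growth in $B$. It has extra nilpotent ideals, which are handled in §2.1.

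## 2. Two tools

We often use the following remark: if three composable maps have both twofold composites invertible, then all three are invertible.

### 2.1 Comparison modulo nilpotent ideals

Fix an algebra $D$. A *model over $D$* is a homomorphism $\phi:X\to D$ with nilpotent kernel. For two models, write $X\preceq X'$ if $\phi=\phi'\lambda$ for some *linear* map $\lambda:X\to X'$. Part (c) below is a variant of a theorem of Cuntz and Thom [CT, §2.3].

**Lemma 1.** *Let $H$ be a theory.*

(a) *A linearly split surjective homomorphism with nilpotent kernel is an equivalence.*

(b) *If $X\preceq X'$, there is a canonical comparison map $H_*(X)\to H_*(X')$. Comparison maps are compatible with composition. If $\lambda$ is a homomorphism, the comparison map is $\lambda_*$.*

(c) *Suppose that $X\preceq X'$ and that, for some $k$, the $k$-fold product $X'^{\otimes k}\to X'\to D$ lifts linearly to $X$. Then the comparison map is an isomorphism.*

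*Proof.* (a) An algebra with zero product is contractible by scaling. This proves (a) for square-zero kernels.

For any algebra $Y$, give $Y^+\otimes Y$ the product $xx'=\mu(x)x'$, where $Y$ acts on the first factor. The homomorphism $\mu:Y^+\otimes Y\to Y$ is linearly split with square-zero kernel. Also $Y^{[1]}:=Y\otimes Y$ is a complemented ideal in $Y^+\otimes Y$, and the quotient has zero product. So $\mu:Y^{[1]}\to Y$ is an equivalence.

By iteration we obtain algebras $Y^{[r]}$ on the spaces $Y^{\otimes2^r}$ such that multiplication $Y^{[r]}\to Y$ is an equivalence with nilpotent kernel. If $Y$ is nilpotent, this map is zero for large $r$, so $H_*(Y)=0$. This proves (a).

(b) The first projection of $X\times_DX'$ has the linear section $x\mapsto(x,\lambda x)$ and has nilpotent kernel. Define the comparison map as $\mathrm{pr}_{2*}\mathrm{pr}_{1*}^{-1}$. It equals $\lambda_*$ if $\lambda$ is a homomorphism.

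If $X\preceq X'\preceq X''$, then $X\times_DX'\times_DX''\to X$ is also an equivalence. Projecting this triple fibre product to the three double fibre products proves compatibility with composition.

(c) For $2^r\ge k$ we have $X^{[r]}\preceq X'^{[r]}\preceq X\preceq X'$, the first relation being given by $\lambda^{\otimes2^r}$. The two twofold composites are induced by the equivalences $X^{[r]}\to X$ and $X'^{[r]}\to X'$. ∎

### 2.2 Stability under pairings

Let $R$ be a unital algebra. A *pairing* is a continuous bilinear map $g:W\times V\to R$, where $V,W$ are complete locally convex spaces. Put $R_g=V\otimes R\otimes W$, with product
$$(v\otimes r\otimes w)(v'\otimes r'\otimes w')=v\otimes r\,g(w,v')\,r'\otimes w'.$$

A *morphism* $g\to g'$ is a pair of linear maps $a:V\to V'\otimes R$ and $b:W\to R\otimes W'$ with $g'(b(w),a(v))=g(w,v)$. Here $g'$ is extended by $g'(r\otimes w',v'\otimes r')=r\,g'(w',v')\,r'$. Morphisms compose, and they induce homomorphisms
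$$R_g\to R_{g'},\qquad v\otimes r\otimes w\mapsto a(v)\,r\,b(w).$$

Let $\mathbf 1$ be the multiplication pairing on $\mathbb C\times\mathbb C$, so that $R_{\mathbf 1}=R$. Let $sg$ be the pairing $\sum_ig(w_i,v_i)$ on $(s\otimes W)\times(s\otimes V)$, so that $R_{sg}=\mathcal K\otimes R_g$.

The next lemma adapts Cuntz's Morita arguments ([C2], [C3, §7]). Compare also Burgstaller's functional homomorphisms, as presented in [L, §2.1].

**Lemma 2.** *Let $H$ be a theory.*

(a) *Any two morphisms $g\to g'$ induce the same map on $H_*$.*

(b) *Suppose that $g(w_0,v_0)=1$. If there is a morphism $g\to s\mathbf 1$, or if $H$ is $HP$, then $\iota:R\to R_g$, $r\mapsto v_0\otimes r\otimes w_0$, is an equivalence.*

*Proof.* (a) Let $(a,b)$ and $(a',b')$ induce $f$ and $f'$, and let $\delta_i$ be the standard basis of $s$. The pairs
$$\bigl(\cos t\,\delta_0\otimes a+\sin t\,\delta_1\otimes a',\ \ \cos t\,\delta_0\otimes b+\sin t\,\delta_1\otimes b'\bigr)$$
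are morphisms $g\to sg'$. So $e_{00}\otimes f$ is diffotopic to $e_{11}\otimes f'$. The same holds for $e_{00}\otimes f'$, and stability gives $f_*=f'_*$.

(b) In the first case we have morphisms $\mathbf 1\to g\to s\mathbf 1\to sg$. By (a), both twofold composites induce stabilization isomorphisms. Hence $\iota$ is an equivalence.

For $HP$, define
$$\mathrm{tr}_g\Bigl(\bigotimes_{i=0}^n(v^i\otimes r^i\otimes w^i)\Bigr)=\bigotimes_{i=0}^nr^i\,g(w^i,v^{i+1}),\qquad v^{n+1}=v^0.$$
These maps commute with the face maps and the cyclic operators. So they give a map of cyclic bicomplexes, and $\mathrm{tr}_g\circ\iota=\mathrm{id}$.

For the other composite, put $X=R_g$, $\tilde V=V\oplus\mathbb Cv_*$ and $\tilde W=W\oplus\mathbb Cw_*$. Define a pairing with values in $X^+$ by
$$\tilde g(w+tw_*,\,v+t'v_*)=\iota(g(w,v))+tt'.$$
Let $Y=\tilde V\otimes X\otimes\tilde W$, an ideal of $(X^+)_{\tilde g}$. The map $\mathrm{tr}_{\tilde g}$ sends the cyclic bicomplex of $Y$ to that of $X$.

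The algebra $Y$ is also $R_h$ for a pairing $h$ on $(W\otimes\tilde W)\times(\tilde V\otimes V)$. For $w'\in W$ and $v'\in V$ it is given by
$$h(w\otimes w',v'\otimes v)=g(w,v_0)\,g(w',v')\,g(w_0,v),\qquad h(w\otimes w_*,v_*\otimes v)=g(w,v),$$
and the mixed terms are zero. The two homomorphisms $X\to Y$,
$$f(v\otimes r\otimes w)=v\otimes\iota(r)\otimes w,\qquad f'(x)=v_*\otimes x\otimes w_*,$$
come from morphisms $g\to h$. So they agree on $HP$ by (a). Finally $\mathrm{tr}_{\tilde g}\circ f=\iota\circ\mathrm{tr}_g$ and $\mathrm{tr}_{\tilde g}\circ f'=\mathrm{id}$. ∎

## 3. The Toeplitz algebra

In this section $B$ is smoothly graded, and either (F) holds or $H$ is $HP$. Condition (M) is not used.

Inside $B^+$, put
$$R=A^+,\qquad P=R\oplus B_{>0},\qquad Q=R\oplus B_{<0}.$$
Define $T=P\otimes Q$, with the continuous product
$$(b\otimes c)(b'\otimes c')=b\,(cb')_{\ge0}\otimes c'+b\otimes(cb')_{<0}\,c'.$$

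To multiply homogeneous elementary tensors, one concatenates them and erases all tensor signs but one. The sign kept is the one with the largest total degree to its left, and the last such sign in case of a tie. This rule does not depend on bracketing, so the product is associative.

For $m,n\ge0$ let $T_{m,n}=(B^+)_m\otimes(B^+)_{-n}$. Every $x\in T$ is the sum of its components $x_{m,n}$. By (1), the seminorms
$$\sum_{m,n}(1+m+n)^r\,(p\otimes p)(x_{m,n})\tag{4}$$
are continuous. For $x\in T_{m,n}$ and $x'\in T_{m',n'}$ we have
$$xx'=\begin{cases}\mu(x)\,x'\in T_{m+m'-n,\;n'}&\text{if }m'\ge n,\\ x\,\mu(x')\in T_{m,\;n+n'-m'}&\text{if }m'<n,\end{cases}\tag{5}$$
where $\mu(x)$ and $\mu(x')$ act on the outer factors. So the indices multiply like those of the monomials $S^mS^{*n}$.

The multiplication map $\mu:T\to B^+$ is a homomorphism, with linear section $b\mapsto b_{\ge0}\otimes1+1\otimes b_{<0}$. The map $\iota:R\to T$, $r\mapsto r\otimes1$, is a homomorphism. The subalgebra $T_{1,1}$ is $J$.

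Define the closed subalgebra
$$K=\Bigl\{\sum_{m,n}e_{mn}\otimes x_{m,n}:x\in T\Bigr\}\subseteq\mathcal K\otimes T.$$
By (4), it is isomorphic to $P\otimes Q$ as a locally convex space. In these terms its product is $(b\otimes c)(b'\otimes c')=b\,g(c,b')\otimes c'$, where
$$g:Q\times P\to R,\qquad g(c,b)=(cb)_0.$$

We have $g(1,1)=1$. If (F) holds, adding the term $c_0b_0$ to the factorization gives a morphism $g\to s\mathbf 1$. So $R\to R_g$ is an equivalence by Lemma 2(b). The homomorphism
$$R_g\to K,\qquad b\otimes r\otimes c\mapsto br\otimes c,\tag{6}$$
is linearly split, and its kernel $N$ satisfies $R_gN=0$. By Lemma 1(a),
$$\kappa:R\to K,\qquad\kappa(r)=e\otimes\iota(r),$$
is an equivalence.

**Proposition 3.** *The homomorphism $\iota:R\to T$ is an equivalence.*

*Proof.* By (4) and (5), the formulas
$$\alpha(x)=\sum S^mS^{*n}\otimes x_{m,n},\qquad\bar\alpha(x)=\sum S^{m+1}S^{*(n+1)}\otimes x_{m,n}$$
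define homomorphisms $T\to\mathcal T\otimes T$. Their difference takes values in $K$. By (5), $K$ is stable under left and right multiplication by $\alpha(T)$. So $(\alpha,\bar\alpha)$ is a quasihomomorphism, and it induces a map
$$\chi:H_*(T)\to H_*(K).$$

We use the standard properties of quasihomomorphisms ([GG, §4], [CT, §3.2]). The induced map is natural and diffotopy-invariant. If the difference of the two maps is a homomorphism orthogonal to the second map, the induced map is that of the difference. In particular $\chi\iota_*=\kappa_*$, which is invertible. It therefore suffices to show that $\chi$ has a left inverse.

For $0\le t\le\pi/2$, put
$$S_t=S(1-e)+(\cos t)\,Se+(\sin t)\,e.$$
Then $S_t^*S_t=1$, and
$$S_t^mS_t^{*n}=S^{m+1}S^{*(n+1)}+\zeta_m\zeta_n^*,\qquad\zeta_m=(\sin t)^m\delta_0+\sum_{i=1}^m(\cos t)(\sin t)^{m-i}\delta_i.$$
Every seminorm of $\zeta_m\zeta_n^*$ in $C^\infty([0,\pi/2],\mathcal K)$ is polynomially bounded in $m,n$. By (4) and (5), the maps
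$$\alpha_t(x)=\sum S_t^mS_t^{*n}\otimes x_{m,n}$$
therefore give a diffotopy $(\alpha_t,\bar\alpha)$ of quasihomomorphisms from $T$ to $\mathcal K\otimes T$.

We have $\alpha_0=\alpha$, while $\alpha_{\pi/2}(x)=\bar\alpha(x)+e\otimes x$ is an orthogonal sum. Hence the composite
$$H_*(T)\xrightarrow{\ \chi\ }H_*(K)\to H_*(\mathcal K\otimes T)$$
is the stabilization isomorphism. ∎

Put $T_0=\mu^{-1}(B)$ and $\Lambda=\ker\mu$. We have a linearly split extension
$$0\to\Lambda\to T_0\to B\to0.\tag{7}$$
The map $\iota$ is a morphism between the split extensions $A\to R\to\mathbb C$ and $T_0\to T\to\mathbb C$. So $\iota:A\to T_0$ is an equivalence, and $H_*(T_0)$ is a direct summand of $H_*(T)$. The composite $\mu\iota$ is the inclusion $A\to B$.

## 4. Proof of Theorem A

We now assume (M) as well. We show that $H_*(\Lambda)\cong H_*(J)$ and then identify the map to $H_*(A)$.

**Step 1: two models over $D=\mathcal T\otimes B^+$.** Define a homomorphism
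$$\pi:T\to D,\qquad\pi(x)=\sum S^mS^{*n}\otimes\mu(x_{m,n}).$$
We have $\pi(x)-S\pi(x)S^*=\sum e_{mn}\otimes\mu(x_{m,n})$. So $\pi(x)=0$ forces $\mu(x_{m,n})=0$ for all $m,n$. By (5), $\ker\pi$ has square zero. Thus $T$ and $\Lambda$ are models over $D$.

The outer $R$-bimodule structure of $J$ makes $R'=J\oplus R$ a unital algebra with ideal $J$. Regard $g$ as a pairing with values in $R'$, and put
$$X=P\otimes J\otimes Q=\ker(R'_g\to R_g).$$
Apply Lemma 2(b) to $R'$ and to $R$. By split exactness, the map $J\to X$, $j\mapsto1\otimes j\otimes1$, is an equivalence.

Define a homomorphism
$$\phi:X\to D,\qquad\phi(b\otimes j\otimes c)=\sum_{m,n}e_{mn}\otimes b_m\,\mu(j)\,c_{-n}.$$
For $z\in X$ we have
$$(b\otimes j\otimes c)\,z\,(b'\otimes j'\otimes c')=b\otimes\mu(j)\Bigl(\sum_{m,n}c_{-m}\,\phi(z)_{mn}\,b'_n\Bigr)j'\otimes c'.$$
Hence $(\ker\phi)^3=0$, and $X$ is a model over $D$.

The linear map
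$$\lambda:X\to\Lambda,\qquad\lambda\bigl(b\otimes(x\otimes y)\otimes c\bigr)=bxy\otimes c-bx\otimes yc,$$
satisfies $\pi\lambda=\phi$. So $X\preceq\Lambda$.

**Step 2: triple products in $\Lambda$ lift to $X$.** Let $x\in\Lambda$. Then $\sum_{m-n=d}\mu(x_{m,n})=0$ for each $d\in\mathbb Z$. With $r=\min(m,n)$ we have
$$S^mS^{*n}=S^{m-r}S^{*(n-r)}-\sum_{k=1}^re_{m-k,\,n-k},$$
and the first term on the right depends only on $m-n$. So $\pi(x)$ lies in $\mathcal K\otimes B^+$, and its entries are
$$\pi(x)_{ij}=-\sum_{k\ge1}\mu(x_{i+k,\,j+k}).$$

Extend the family in (M) to maps $\theta^k_{i,j}:T_{i+k,j+k}\to T_{i,j}$ for all $i,j,k\ge0$. Take the identity if $k=0$. If $k\ge1$, take $z\mapsto1\otimes\mu(z)$ when $i=0$, and $z\mapsto\mu(z)\otimes1$ when $j=0<i$. The extended family is still equicontinuous and satisfies $\mu\theta=\mu$.

For $\varepsilon\in\{0,1\}$, put
$$L^\varepsilon_{ij}(x)=-\sum_{k\ge1}\theta^{\,k-\varepsilon}_{i+\varepsilon,\,j+\varepsilon}(x_{i+k,\,j+k})\ \in\ T_{i+\varepsilon,\,j+\varepsilon}.$$
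By equicontinuity, for every $p$ there is $q$ with
$$\sum_{i,j}(p\otimes p)\bigl(L^\varepsilon_{ij}(x)\bigr)\le\sum_{m,n}\min(m,n)\,(q\otimes q)(x_{m,n}).\tag{8}$$
The right side is a continuous seminorm by (4). For both values of $\varepsilon$ we have $\mu(L^\varepsilon_{ij}(x))=\pi(x)_{ij}$.

The continuous map
$$\Gamma(b\otimes c\otimes b'\otimes c'\otimes b''\otimes c'')=b\otimes(cb'\otimes c'b'')\otimes c''$$
sends $T_{i,k}\otimes T_{k+1,l+1}\otimes T_{l,j}$ into $X$, because $cb'\in B_1$ and $c'b''\in B_{-1}$. By (8),
$$(x,x',x'')\mapsto\sum_{i,k,l,j}\Gamma\bigl(L^0_{ik}(x)\otimes L^1_{kl}(x')\otimes L^0_{lj}(x'')\bigr)$$
is a continuous trilinear map $\Lambda^3\to X$. Its composite with $\phi$ is
$$\sum_{i,k,l,j}e_{ij}\otimes\pi(x)_{ik}\,\pi(x')_{kl}\,\pi(x'')_{lj}=\pi(xx'x'').$$

Lemma 1(c) now gives $H_*(J)\cong H_*(X)\cong H_*(\Lambda)$. Together with (7) and $H_*(A)\cong H_*(T_0)$, this gives the exact sequence.

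**Step 3: the first map.** Let $\nu:J=T_{1,1}\to T_0$ be the inclusion, and define
$$\tau=\iota_*^{-1}\nu_*:H_*(J)\to H_*(A).$$

Consider the model
$$J\oplus J\to D,\qquad(j,j')\mapsto e\otimes\mu(j)+(1-e)\otimes\mu(j').$$
It lifts linearly to $T$ by $(j,j')\mapsto\iota\mu(j)-j+j'$. Let $\Phi:H_*(J\oplus J)\to H_*(T)$ be the comparison map. Lemma 1(b) identifies three restrictions of $\Phi$:

* on the first summand, it is the composite $H_*(J)\cong H_*(\Lambda)\to H_*(T)$;
* on the second summand, it is $\nu_*$;
* on the diagonal, it is $\iota_*\mu_*$.

On $H_*$, the diagonal is the sum of the two inclusions. So the first map of the exact sequence is $\mu_*-\tau$.

The algebras and homomorphisms used above do not depend on $H$. Under (F) we may take $H=kk^{\rm alg}(E,-)$ for every algebra $E$. By the Yoneda lemma, our isomorphisms and identities then hold in $kk^{\rm alg}$. Linearly split extensions give exact triangles ([CMR, Ch. 7], [GV, §2]), so (7) gives the stated triangle.

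**Step 4: statements (a)–(c).** Statement (a) is Lemma 1(a).

For (b), let $\rho:J\to K$ be $\rho(j)=e_{11}\otimes j$. On $J$, the difference $\alpha-\bar\alpha$ equals $\rho$ and is orthogonal to $\bar\alpha$. So $\chi\nu_*=\rho_*$, and hence $\kappa_*\tau=\rho_*$.

Let $g_1$ be the restriction of $g$ to $B_{-1}\times B_1$. As for (6), the map $\epsilon:R_{g_1}\to J$, $x\otimes r\otimes y\mapsto xr\otimes y$, is an equivalence. The maps $u_i,v_i$ define a morphism $g_1\to s\mathbf 1$. Since the $u_i$ are right $A$-linear, this morphism induces $\psi\epsilon$, where $\psi$ is the homomorphism in (b).

By Lemma 2(a), the morphisms $g_1\to g\to sg$ and $g_1\to s\mathbf 1\to sg$ agree on $H_*$. Composing with (6) gives $\rho_*\epsilon_*=\kappa_*\psi_*\epsilon_*$. Thus $\tau=\psi_*$.

For (c), the spaces $B_{>0}$ and $B_{<0}$ are both complemented in $V$, where $V=\mathbb C^{(\mathbb N)}$ or $V=s$. Extend the pairing $(cb)_0$ to $V\times V$ using the projections, and let $g_{ij}\in A$ be its values on the basis vectors. For $c=(c^i)$ and $b=(b^j)$ in $V$,
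$$\sum_{i,j}c^ig_{ij}b^j=\sum_j\Bigl(\sum_{i\ge j}c^ig_{ij}\Bigr)b^j+\sum_ic^i\Bigl(\sum_{j>i}g_{ij}b^j\Bigr).$$

If $V=\mathbb C^{(\mathbb N)}$, both bracketed sequences have finite support. If $V=s$, then for each $p$ there are $C,d$ with $p(g_{ij})\le C(1+i)^d(1+j)^d$. Hence
$$\sum_j(1+j)^r\,p\Bigl(\sum_{i\ge j}c^ig_{ij}\Bigr)\le C\sum_i(1+i)^{r+2d+1}|c^i|,$$
and likewise for the other bracket. In both cases, interleaving the two sums gives (F). ∎

## 5. Proofs of the corollaries

Suppose that $B$ is unital and $1=\sum_i\xi_i\eta_i$, with $\xi_i\in B_1$ and $\eta_i\in B_{-1}$. Then $a\mapsto\sum a\xi_i\otimes\eta_i$ is a linear section of $\mu:J\to A$. Theorem A(b), with $u_i(x)=\eta_ix$ and $v_i(y)=y\xi_i$, gives $\tau=\beta_*\mu_*$. So the sequence of Theorem A takes the form (3). For Corollaries B and C it remains to check (M) and (F).

### Corollary B

Given $p$, choose $q\ge p$ with $p(xy)\le q(x)q(y)$ and $p(xyz)\le q(x)q(y)q(z)$. Put
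$$\theta^k_{m,n}(x\otimes y)=\sum_i\xi_{m,i}\otimes\eta_{m,i}\,xy.$$
Then $\mu\theta=\mu$. Since $x\in B_{m+k}$ and $w_q$ is nondecreasing, (2) gives
$$(p\otimes p)\bigl(\theta^k_{m,n}(x\otimes y)\bigr)\le w_q(m)\,q(x)\,q(y)\le q'(x)\,q(y).$$
This proves (M).

For (F), put $u_{m,i}(b)=\eta_{m,i}b_m$ and $v_{m,i}(c)=c_{-m}\xi_{m,i}$. Then $\sum v_{m,i}(c)u_{m,i}(b)=(cb)_0$. Enumerate the pairs $(m,i)$ lexicographically, so that the position $l(m,i)$ is at most $w_q(m)$. Then
$$\sum_{m,i}l(m,i)^r\,p(u_{m,i}(b))\le\sum_mw_q(m)^{r+1}q(b_m).$$
The right side is a continuous seminorm, by $r+1$ applications of (2) followed by (1). The same estimate holds for $v$. ∎

### Corollary C

The assumption on $(1+n)\omega(n)$ makes $B$ smoothly graded. It also shows that every polynomial is dominated by a multiple of a weight. Given $(\omega,p)$, choose $(\omega',q)$ and $C$ with $\|xy\|_{\omega,p}\le C\|x\|_{\omega',q}\|y\|_{\omega',q}$.

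For $x\in B_{m+k}$ and $y=aU^{-n-k}$, put
$$\theta^k_{m,n}(x\otimes y)=xaU^{-k}\otimes U^{-n}.$$
Then $\mu\theta=\mu$. Since $\omega$ is nondecreasing,
$$\|xaU^{-k}\|_{\omega,p}\,\|U^{-n}\|_{\omega,p}\le\|xa\|_{\omega,p}\;p(1)\,\omega(n+k)\le C\,\omega'(0)\,p(1)\,\|x\|_{\omega',q}\,\|y\|_{\omega,q}.$$
This proves (M).

For (F), put $u_n(b)=U^{-n}b_n$ and $v_n(c)=c_{-n}U^n$. The $v_n(c)$ are the coefficients of $c$, so $v$ is continuous. If $b_n=aU^n$, then
$$\omega(n)\,p(u_n(b))=\|U^{-n}a\|_{\omega,p}\le C\,\omega'(0)\,q(1)\,\|b_n\|_{\omega',q}.$$
So $u$ is continuous too. ∎

### Corollary D

(a) The inclusions allow us to choose linear maps $\theta^k_{m,n}$ with $\mu\theta=\mu$. Each space $B_i\otimes B_{-j}$ is the source of only finitely many of them. Hence
$$x\mapsto\sum_{k,m,n}(p\otimes p)\bigl(\theta^k_{m,n}(x_{m+k,\,n+k})\bigr)$$
is a finite-valued seminorm on $B\otimes B$. It is continuous because $B\otimes B$ again has the finest locally convex topology. So (M) holds, and Theorem A applies together with its parts (a) and (c).

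If $B_m=B_1^m$ for all $m\ge1$, then $B_{m+1}B_{-n-1}=B_mB_1B_{-n-1}\subseteq B_mB_{-n}$.

(b) Put $C=M_d(B)$. We show that $C_{m+n}=C_mC_n$ for $m,n\ge1$. The space $C_{m+n}$ is spanned by elements $we_{ij}$, where $w=w_l\cdots w_1$ is a word in the generators of degree $m+n+i-j$.

Put $h_t=j-n+\deg(w_t\cdots w_1)$ for $0\le t\le l$. Then $h_0<d$, $h_l=m+i\ge0$, and $h_t-h_{t-1}\le d$. So the first nonnegative term $k=h_t$ satisfies $0\le k<d$. Therefore
$$we_{ij}=(w_l\cdots w_{t+1}\,e_{ik})(w_t\cdots w_1\,e_{kj})\in C_mC_n.$$

(c) Let $A=\mathbb C[h]$. The algebra $B=A(\sigma,f)$ is generated over $A$ by $x$ and $y$, with relations
$$xa=\sigma(a)x,\qquad ya=\sigma^{-1}(a)y,\qquad yx=f,\qquad xy=\sigma(f).$$
Its homogeneous components are the free rank-one modules $B_n=x^nA$ and $B_{-n}=Ay^n$ [GV, §3]. So (a) applies.

Take $u(xa)=a$ and $v(a'y)=a'f$ in Theorem A(b). Then $\tau$ is induced by $\psi(xa\otimes a'y)=aa'f$, and $\mu=\sigma\psi$. By Lemma 1(a), $\psi:J\to fA$ is an equivalence. We obtain an exact triangle
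$$\mathscr SB\to fA\xrightarrow{\ \sigma-\mathrm{incl}\ }A\to B.$$

Every evaluation $A\to\mathbb C$ is a diffotopy equivalence. Evaluating at a root of $f$ shows that $\mathrm{incl}:fA\to A$ is zero in $kk^{\rm alg}$. Evaluating at a root of $\sigma(f)$ shows the same for $\sigma:fA\to A$.

Thus $B$ and $A/fA$ are both cones of the zero morphism $fA\to A$, so they are isomorphic in $kk^{\rm alg}$. Finally, $A/fA\to\mathbb C^r$ is surjective with nilpotent kernel, so it is an equivalence. ∎

## 6. Proof of Theorem E

We use a weight on $\mathbb Z$ that is polynomially bounded along a sparse sequence and very large in between.

Put $n_k=3^{3^k}$ for $k\ge1$, so that $n_{k+1}=n_k^3$. Let $\|t\|$ be the distance from $t$ to $\mathbb Z$, and define
$$\ell(m)=\log(1+|m|)+\sum_{k\ge1}\sqrt{n_k}\,\|m/n_k\|\qquad(m\in\mathbb Z).$$
The series converges, and $\ell$ is even and subadditive. Since $n_k$ divides $n_j$ for $k\le j$,
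$$\ell(n_j)=\log(1+n_j)+\sum_{k>j}\frac{n_j}{\sqrt{n_k}}\le\log(1+n_j)+1.\tag{9}$$

Let $B$ be the algebra of Laurent series $\sum a_mz^m$ for which all the norms $\sum|a_m|\exp(r\ell(m))$, $r\in\mathbb N$, are finite. Put $z^*=z^{-1}$. These norms are submultiplicative. Since $\exp\ell(m)\ge1+|m|$, the space $B$ is nuclear and the rotation action is smooth. So $B$ is a smooth generalized crossed product with $B_n=\mathbb Cz^n$. The coefficient maps give (F).

**A family of cocycles.** Let $[m/n_k]$ be the integer nearest to $m/n_k$. It is unique because $n_k$ is odd. For a bounded complex sequence $\varepsilon=(\varepsilon_k)$, put
$$F(m)=\sum_k\varepsilon_k\exp(\sqrt{n_k})\,[m/n_k].$$
The sum is finite for each $m$, and $F$ is odd. So
$$\psi(z^a,z^b)=\delta_{a+b,0}\,F(b)$$
is a normalized cyclic $1$-cochain on $\mathbb C[z,z^{-1}]$. Its coboundary is the cyclic $2$-cocycle
$$\varphi_\varepsilon(z^a,z^b,z^c)=\delta_{a+b+c,0}\,\bigl(F(a)+F(b)+F(c)\bigr).$$
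This is an instance of Connes's construction of cyclic cocycles from group cocycles [Co, Ch. III].

We claim that $\varphi_\varepsilon$ extends continuously to $B$. Let $a+b+c=0$. The integer $[a/n_k]+[b/n_k]+[c/n_k]$ has modulus at most
$$\|a/n_k\|+\|b/n_k\|+\|c/n_k\|<\tfrac32.$$
Let $E$ be the finite set of $k$ for which this integer is nonzero. For $k\in E$ it equals $\pm1$, and the three distances sum to at least $1$. A sum of numbers that are at least $2$ is at most their product, so
$$|F(a)+F(b)+F(c)|\le\|\varepsilon\|_\infty\prod_{k\in E}\exp(\sqrt{n_k})\le\|\varepsilon\|_\infty\exp\bigl(\ell(a)+\ell(b)+\ell(c)\bigr).$$
This proves the claim. We obtain a linear map $\ell^\infty\to HP^0(B)$, $\varepsilon\mapsto[\varphi_\varepsilon]$.

**The kernel of this map lies in $c_0$.** Suppose that $[\varphi_\varepsilon]=0$. In the normalized periodic cochain complex of $B$, the cocycle $\varphi_\varepsilon$ is then the coboundary of a continuous odd cochain $\chi=(\chi_1,\chi_3,\dots,\chi_{2d+1})$ with finitely many components. Since $\psi$ is cyclic, its total coboundary is also $\varphi_\varepsilon$. So $\psi-\chi$ is an odd periodic cocycle on $\mathbb C[z,z^{-1}]$.

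Pair this cocycle with the Chern character
$$\mathrm{ch}(u)=\sum_{j\ge0}(-1)^j\,j!\,(u^{-1}\otimes u)^{\otimes(j+1)}.$$
The pairing is additive on $K_1$ [Co, Ch. III]. So there is a constant $C_0$ with
$$F(n)-\chi(\mathrm{ch}(z^n))=C_0\,n\qquad(n\in\mathbb Z).$$

By continuity, $|\chi(\mathrm{ch}(z^n))|\le C\exp(r\ell(n))$ for some $C$ and some $r\ge1$. By (9), it follows that $F(n_k)=O(n_k^r)$. On the other hand,
$$F(n_k)=\varepsilon_k\exp(\sqrt{n_k})+O\bigl(k\,n_k\exp(\sqrt{n_{k-1}})\bigr).$$
Dividing by $\exp(\sqrt{n_k})$ shows that $\varepsilon_k\to0$.

**Conclusion.** We have shown that $\dim HP^0(B)\ge\dim(\ell^\infty/c_0)=2^{\aleph_0}$. Here $A=J=\mathbb C$, and an exact sequence $HP^1(\mathbb C)\to HP^0(B)\to HP^0(\mathbb C)$ would force $\dim HP^0(B)\le1$.

The sequence also fails for a covariant theory, namely $H=\operatorname{Hom}_{\mathbb C}(HP^0(-),\mathbb C)$, the algebraic dual. For this theory $H_0(\mathbb C)=\mathbb C$ and $H_1(\mathbb C)=0$, while $H_0(B)$ has larger cardinality than $\mathbb C$. So there is no exact sequence of abelian groups of the shape (3), whatever the maps. ∎
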